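\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{Theorem}{THEOREM}
\newtheorem{Lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand\hv{\widehat{v}}

\begin{document}
\title[A Short Proof of the Bogoliubov Spectrum]{A Short Proof of the
Bogoliubov Spectrum \\ for Weakly Interacting Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Seiringer's theorem on the excitation
spectrum of a homogeneous Bose gas in the mean-field limit, with the
original error bound. Upper and lower bounds on all eigenvalues follow
at once from one application of the resolvent identity. Neither higher
moment bounds on the many-body eigenstates nor localization in the
number of excitations is needed.
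\end{abstract}

\maketitle

\section{Introduction and Main Results}

According to Bogoliubov \cite{bogol}, a weakly interacting Bose gas
behaves at low energy like a collection of independent harmonic
oscillators. Seiringer \cite{S} proved this for a homogeneous gas of
$N$ particles in the mean-field limit, with an error of order
$\xi^{3/2}N^{-1/2}$ at excitation energy $\xi$. His proof rests on a
second moment bound for the number of excited particles in low energy
states, and on an approximate, particle number conserving Bogoliubov
transformation. The method was extended to trapped gases in \cite{GS}.
Derezi\'nski and Napi\'orkowski \cite{DN} made the transformation
exact by enlarging the Hilbert space, while keeping the second moment
bound. Lewin, Nam, Serfaty and Solovej \cite{LNSS} moved the problem
to a Fock space of excitations and localized in their number, which
covers far more general systems and gives the rate $N^{-1/3}$. In that
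Fock space one can also bound higher moments by commutator estimates;
see \cite{BBCS}, and \cite[Sec.~2.1]{C} for the mean-field case.

The purpose of this note is to show that the theorem of \cite{S} can
be proved without any of these estimates on many-body states. We
compare the inverse of the (shifted) Hamiltonian with the inverse of
Bogoliubov's Hamiltonian. The only a priori information needed for
this is that an interaction of positive type is a sum of squares, up
to a constant.

Let $N\geq 2$ and $d\geq 1$, and let $\T^d$ be the unit torus. On the
space $L^2_{\rm sym}(\T^{dN})$ of bosonic wave functions we study
$$
H_N = -\sum_{i=1}^N \Delta_i + \frac 1{N-1}\sum_{i<j} v(x_i-x_j)\,.
$$
Here $v$ is a bounded, real and even function on $\T^d$ with
$$
\hv(p)=\int_{\T^d} v(x)e^{-ipx}\,dx \geq 0
\quad\text{for all $p\in(2\pi\Z)^d$.}
$$
The additional assumption $v\geq 0$ of \cite{S} will not be used.
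Evaluating the Fej\'er means of $v$ at the origin shows that
$\sum_p\hv(p)\leq\|v\|_\infty$. Our error bounds depend on $v$ only
through the number
$$
w=\frac 12\sum_{p\neq 0}\hv(p)\,.
$$
Bogoliubov's predictions are expressed in terms of
$$
e_p=\sqrt{|p|^4+2|p|^2\hv(p)}\,,\qquad
E^{\rm Bog}=-\frac 12\sum_{p\neq 0}\left(|p|^2+\hv(p)-e_p\right)\,.
$$
Note that
\begin{equation}\label{ep}
|p|^2\leq e_p\leq |p|^2+\hv(p)\leq |p|^2+w
\quad\text{for $p\neq 0$,}
\end{equation}
and hence $-w\leq E^{\rm Bog}\leq 0$.

Let $E_0(N)$ be the lowest eigenvalue of $H_N$. By a \emph{sector} we
mean either the whole Hilbert space or the subspace of a given total
momentum $P\in(2\pi\Z)^d$. Given a sector, let
$\xi_1\leq\xi_2\leq\dots$ be the eigenvalues of $H_N-E_0(N)$ in it,
and let $\omega_1\leq\omega_2\leq\dots$ be the finite sums
$$
\sum_{p\neq 0}e_p\,n_p\,,\qquad n_p\in\{0,1,2,\dots\}\,,
$$
subject to $\sum_p p\,n_p=P$ if the momentum is fixed. Both lists are
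counted with multiplicity.

\begin{Theorem}\label{thm}
There is a universal constant $C_0$ such that the following holds with
$\gamma=C_0(1+w)^5$, for all $N\geq\gamma^2$. The ground state energy
satisfies
\begin{equation}\label{gse}
\left|E_0(N)-\frac N2\hv(0)-E^{\rm Bog}\right|\leq\gamma N^{-1/2}\,.
\end{equation}
In every sector and for every $j\geq 1$,
\begin{equation}\label{exc}
|\xi_j-\omega_j|\leq\gamma\,\xi_j^{3/2}N^{-1/2}\,.
\end{equation}
Moreover, $\xi_j\leq\gamma(1+\omega_j)$ whenever
$\omega_j\leq N/\gamma$.
\end{Theorem}

In particular, for any $\xi>0$, the eigenvalues of $H_N-E_0(N)$ below
$\xi$ equal $\sum_p e_p\,n_p+O(\xi^{3/2}N^{-1/2})$. Thus (\ref{gse})
and (\ref{exc}) contain Theorem~1 of \cite{S}, together with the
statements made there about multiplicities and momenta. The last
assertion allows one to express the error in terms of $\omega_j$
instead of $\xi_j$. As in \cite{S}, one obtains the bottom of the
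spectrum at fixed momentum.

\begin{corollary}\label{cor}
Let $E_P(N)$ be the lowest eigenvalue of $H_N$ at total momentum $P$.
For $N\geq\gamma^2$ and $0<|P|\leq cN$,
$$
E_P(N)-E_0(N)=\min\Big\{\sum_{p\neq 0}e_p\,n_p \,:\,
\sum_{p\neq 0}p\,n_p=P\Big\}+O\big(|P|^{3/2}N^{-1/2}\big)\,,
$$
where $c>0$ and the implied constant depend only on $w$ and $d$. The
minimum is at least $|P|\min_{p\neq 0}\sqrt{|p|^2+2\hv(p)}$.
\end{corollary}

Some restriction on $P$ is necessary, since the kinetic energy is at
least $|P|^2/N$.

The idea of the proof is as follows. Let $M$ be the number of excited
particles plus one, and let $K_N$ and $K$ be the many-body Hamiltonian
and Bogoliubov's Hamiltonian, shifted so that both are bounded below
by $M$. Their difference is of size $N^{-1/2}M^{3/2}$. In
$$
K_N^{-1}-K^{-1}=K_N^{-1}(K-K_N)K^{-1}
$$
we distribute this power of $M$ unevenly. A full power is absorbed by
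$K^{-1}$, which is explicit. Only half a power is left for $K_N^{-1}$,
and for this the inequality $K_N\geq M$ suffices. One factor
$K_N^{-1/2}$ even remains unused. As a result, the eigenvalues of
$K_N^{-1/2}$ and $K^{-1/2}$ differ by $O(N^{-1/2})$ uniformly, and
this gives the error in (\ref{exc}).

Several ingredients are borrowed. The lower bound on $K_N$ is the one
in \cite[Lemma~1]{S}, and the passage to Fock space is that of
\cite{LNSS}. The use of density fluctuations as oscillator coordinates
goes back to \cite{BZ}. Comparing inverses, with coercivity for the
approximating operator and regularity for the limiting one, is a
familiar technique in numerical analysis \cite{BO}. For Bose gases,
the closest use of resolvents known to us is by Bo{\ss}mann, Petrat
and Seiringer \cite{BPS}. They expand eigenvalues of order one to all
orders, taking the convergence to Bogoliubov's spectrum as an input.
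See also \cite{P} for a Feshbach expansion of the ground state, and
\cite{LT} for norm resolvent convergence in an impurity problem. The
contribution of this note is the observation that, with the weights
placed as above, the resolvent identity alone yields the theorem.

Sections~\ref{sec:pre} and~\ref{sec:bog} each contain one lemma, and
Section~\ref{sec:inv} combines the two. Theorem~\ref{thm} is read off
in Section~\ref{sec:end}. We take for granted only second
quantization, the min-max principle and the harmonic oscillator. The
letter $C$ stands for universal constants.

\section{Preliminaries}\label{sec:pre}

Let $T=-\sum_i\Delta_i$, and for $p\neq 0$ let
$$
\rho_p=\frac 1{\sqrt{N-1}}\sum_{i=1}^N e^{-ipx_i}\,,\qquad
W_N=\frac 12\sum_{p\neq 0}\hv(p)\,\rho_p^\dagger\rho_p\,.
$$
The operator $W_N$ is bounded and non-negative. Inserting the Fourier
series of $v$ into $H_N$ gives
\begin{equation}\label{KN}
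K_N:=1+T+W_N=H_N-\frac N2\hv(0)+\frac N{N-1}\,w+1\,.
\end{equation}

The space $L^2_{\rm sym}(\T^{dN})$ has an orthonormal basis labeled by
the occupation numbers $n_p$ of the plane waves, with $\sum_p n_p=N$.
Following \cite{LNSS}, we drop $n_0$ from the label. This identifies
$L^2_{\rm sym}(\T^{dN})$ with $\F_0\oplus\dots\oplus\F_N$, where
$\F=\bigoplus_{n\geq 0}\F_n$ is the bosonic Fock space of the modes
$p\neq 0$. Let $\Pi$ be the projection onto this subspace, let
$a_p^\dagger$ and $a_p$ be the creation and annihilation operators on
$\F$, and put
$$
M=1+\sum_{p\neq 0}a_p^\dagger a_p\,.
$$
The kinetic energy $T=\sum_p|p|^2a_p^\dagger a_p$ and the total
momentum $\sum_p p\,a_p^\dagger a_p$ are defined on all of $\F$, so we
can speak of sectors of $\F$. We extend $\rho_p$ by zero to $\F_n$ for
$n>N$. Then $K_N=1+T+W_N$ is a self-adjoint operator on $\F$, with the
same domain as $T$ and with compact inverse. It commutes with $\Pi$
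and with the total momentum, and
\begin{equation}\label{coer}
K_N\geq 1+T\geq M\,.
\end{equation}

Bogoliubov's approximation amounts to replacing $\rho_p$ by
$$
\sigma_p=a_p+a_{-p}^\dagger\,.
$$
The following lemma measures the error.

\begin{Lemma}\label{lem:diff}
For all $p\neq 0$ and all $\phi$ in the domain of $M$,
\begin{align}
\big\|\sigma_p^\dagger\sigma_p\phi\big\|&\leq C\|M\phi\|\,,
\label{size}\\
\big\|M^{-1/2}\big(\rho_p^\dagger\rho_p
-\sigma_p^\dagger\sigma_p\big)\phi\big\|
&\leq CN^{-1/2}\|M\phi\|\,.\label{diff}
\end{align}
\end{Lemma}

\begin{proof}
We first claim that, for a unit vector $\phi\in\F_n$,
\begin{equation}\label{three}
\|\sigma_p\phi\|\leq 2\sqrt{n+1}\,,\qquad
\|(\rho_p-\sigma_p)\phi\|\leq C\,\frac{n+1}{\sqrt N}\,,\qquad
\|\rho_p\phi\|\leq C\sqrt{n+1}\,.
\end{equation}
The first bound is standard. For $n>N$ it implies the other two, since
$\rho_p\phi=0$. For $n\leq N$ there are $N-n$ particles in the zero
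mode. Separating the terms $q=p$ and $q=0$ in
$\sum_i e^{-ipx_i}=\sum_q a_{q-p}^\dagger a_q$, we find
$$
\rho_p\phi=\sqrt{\frac{N-n+1}{N-1}}\;a_p\phi
+\sqrt{\frac{N-n}{N-1}}\;a_{-p}^\dagger\phi
+\frac 1{\sqrt{N-1}}\sum_{q\neq 0,p}a_{q-p}^\dagger a_q\phi\,.
$$
The last sum is the second quantization of a contraction, applied to
$\phi$, so its norm is at most $n$. As $|\sqrt t-1|\leq|t-1|^{1/2}$,
each of the first two coefficients differs from $1$ by at most
$\sqrt{(n+2)/(N-1)}$. This proves the second bound in (\ref{three}),
and the third follows because $n\leq N$.

The operators $\rho_p$ and $\sigma_p$ change $n$ by at most one, and
their adjoints are $\rho_{-p}$ and $\sigma_{-p}$. Since
$$
\rho_p^\dagger\rho_p-\sigma_p^\dagger\sigma_p
=\rho_{-p}(\rho_p-\sigma_p)+(\rho_{-p}-\sigma_{-p})\sigma_p\,,
$$
the bounds (\ref{three}) imply (\ref{size}) and (\ref{diff}) for
$\phi\in\F_n$. The operators on the left sides of (\ref{size}) and
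(\ref{diff}) map $\F_n$ and $\F_{n'}$ to orthogonal subspaces if
$|n-n'|\geq 5$. Splitting a general $\phi$ into five parts, according
to the value of $n$ modulo $5$, completes the proof.
\end{proof}

\section{The Bogoliubov Hamiltonian}\label{sec:bog}

In this section we assume that only finitely many $\hv(p)$ are
non-zero. On the domain of $T$ we define
$$
K=1+T+W\,,\qquad
W=\frac 12\sum_{p\neq 0}\hv(p)\,\sigma_p^\dagger\sigma_p\,.
$$
Up to a constant, this is Bogoliubov's quadratic Hamiltonian. We
recall its diagonalization \cite{bogol}, in a form that also shows
that $K$ controls a full power of $M$. Let $\D\subset\F$ be the space
of finite linear combinations of occupation number vectors, and let
\begin{equation}\label{mustar}
\mu_*=1+\frac 12\sum_{p\neq 0}\left(e_p-|p|^2\right)
=1+w+E^{\rm Bog}\in[1,1+w]\,.
\end{equation}

\begin{Lemma}\label{lem:bog}
There is a unitary operator $U$ on $\F$, commuting with the total
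momentum and mapping $\D$ into the domain of $T$, such that
\begin{equation}\label{diag}
U^\dagger KU=\mu_*+\sum_{p\neq 0}e_p\,a_p^\dagger a_p
\quad\text{on $\D$.}
\end{equation}
Moreover, for all $\phi\in U\D$,
\begin{equation}\label{reg}
\|M\phi\|\leq C(1+w)\|K\phi\|\,.
\end{equation}
\end{Lemma}

\begin{proof}
Consider a pair of modes $\{p,-p\}$ with $\hv(p)>0$. We represent its
Fock space as $L^2(\C)$, with $a_p=\frac 12z+\partial_{\bar z}$ and
$a_{-p}=\frac 12\bar z+\partial_z$. The occupation number vectors are
then polynomials times $e^{-|z|^2/2}$, and
$$
\sigma_p=z\,,\qquad \sigma_{-p}=\bar z\,,\qquad
a_p^\dagger a_p+a_{-p}^\dagger a_{-p}+1
=\tfrac 12\left(-\Delta_z+|z|^2\right)\,,
$$
while $a_p^\dagger a_p-a_{-p}^\dagger a_{-p}$ generates the rotations
of $\C$. The pair contributes
$$
\frac{|p|^2}2\left(-\Delta_z+|z|^2\right)-|p|^2+\hv(p)|z|^2
=\frac 12\left(-|p|^2\Delta_z+\frac{e_p^2}{|p|^2}|z|^2\right)-|p|^2
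$$
to $T+W$. Let $s_p=|p|/\sqrt{e_p}\leq 1$. Conjugation with the unitary
dilation $f(z)\mapsto s_p^{-1}f(z/s_p)$ replaces $z$ by $s_pz$ and
$\Delta_z$ by $s_p^{-2}\Delta_z$. It therefore turns this contribution
into
$$
\frac{e_p}2\left(-\Delta_z+|z|^2\right)-|p|^2
=e_p\left(a_p^\dagger a_p+a_{-p}^\dagger a_{-p}\right)+e_p-|p|^2\,.
$$
Let $U$ be the product of these finitely many dilations. Since
$e_p=|p|^2$ for all other modes, (\ref{diag}) holds. Dilations commute
with rotations and preserve Schwartz functions, which gives the other
two properties of $U$.

Now let $\phi=U\chi$ with $\chi\in\D$. We have
$U^\dagger WU=\frac 12\sum_{p\neq 0}\hv(p)s_p^2\,
\sigma_p^\dagger\sigma_p$. Hence (\ref{size}) and (\ref{diag}) imply
$$
\|W\phi\|\leq Cw\|M\chi\|\leq Cw\|U^\dagger KU\chi\|=Cw\|K\phi\|\,.
$$
This proves (\ref{reg}), because
$\|M\phi\|\leq\|(1+T)\phi\|\leq\|K\phi\|+\|W\phi\|$.
\end{proof}

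By (\ref{diag}), $K$ is essentially self-adjoint on $U\D$, and we use
the same letter for its closure. Its inverse is compact and maps $U\D$
to itself.

\section{Proof of Theorem~\ref{thm}: Comparison of the Inverses}
\label{sec:inv}

Fix a sector. Let $\lambda_*$ be the lowest eigenvalue of $K_N$ on the
whole $N$-particle space, let $\mu_*$ be given by (\ref{mustar}), and
put
$$
\lambda_j=\lambda_*+\xi_j\,,\qquad \mu_j=\mu_*+\omega_j\,.
$$
By (\ref{KN}), the $\lambda_j$ are the eigenvalues of $K_N$ in the
given sector of the $N$-particle space. The heart of the proof is the
following estimate.

\begin{Lemma}\label{lem:main}
For all $N\geq 2$ and $j\geq 1$,
\begin{equation}\label{main}
\big|\lambda_j^{-1/2}-\mu_j^{-1/2}\big|\leq C(1+w)^2N^{-1/2}\,.
\end{equation}
\end{Lemma}

\begin{proof}
Suppose first that only finitely many $\hv(p)$ are non-zero. For a
unit vector $\psi\in U\D$, let $u=K_N^{-1}\psi$ and
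$\phi=K^{-1}\psi$. Both lie in the domain of $T$, and
$$
\|K_N^{-1/2}\psi\|^2-\|K^{-1/2}\psi\|^2
=\langle u|K\phi\rangle-\langle K_Nu|\phi\rangle
=\big\langle M^{1/2}u\big|M^{-1/2}(W-W_N)\phi\big\rangle\,.
$$
By (\ref{coer}) we have $\|M^{1/2}u\|\leq\|K_N^{-1/2}\psi\|$. By
(\ref{diff}) and (\ref{reg}),
$$
\big\|M^{-1/2}(W-W_N)\phi\big\|\leq CwN^{-1/2}\|M\phi\|
\leq Cw(1+w)N^{-1/2}\,.
$$
We apply Schwarz's inequality and divide by
$\|K_N^{-1/2}\psi\|+\|K^{-1/2}\psi\|$ to get
$$
\Big|\,\|K_N^{-1/2}\psi\|-\|K^{-1/2}\psi\|\,\Big|
\leq Cw(1+w)N^{-1/2}\,.
$$
This extends by density to all unit vectors in $\F$. Since
$\|K_N^{-1/2}(1-\Pi)\|\leq N^{-1/2}$ by (\ref{coer}), it follows that
\begin{equation}\label{norms}
\Big|\,\|K_N^{-1/2}\Pi\psi\|-\|K^{-1/2}\psi\|\,\Big|
\leq C(1+w)^2N^{-1/2}\quad\text{whenever $\|\psi\|=1$.}
\end{equation}
The $j$-th largest eigenvalue of a non-negative compact operator $A$
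equals
$$
\max_{\dim V=j}\ \min_{\psi\in V,\ \|\psi\|=1}\|A\psi\|\,.
$$
In the given sector of $\F$, this number is $\lambda_j^{-1/2}$ for
$A=K_N^{-1/2}\Pi$, and by Lemma~\ref{lem:bog} it is $\mu_j^{-1/2}$ for
$A=K^{-1/2}$. Thus (\ref{norms}) implies (\ref{main}).

For general $v$, replace $\hv(p)$ by zero for $|p|>R$, which does not
increase $w$, and let $R\to\infty$ with $N$ and $j$ fixed. Then $W_N$
converges in norm, so $\lambda_j$ converges to its value for $v$. The
same is true of $\mu_j$. Indeed, by (\ref{ep}) the truncation changes
$\mu_*$ by at most $\frac 12\sum_{|p|>R}\hv(p)$, and it changes each
$e_p$, and hence $\omega_j$, by a factor between $(1+w/R^2)^{-1}$ and
$1$. So (\ref{main}) survives the limit.
\end{proof}

\section{Proof of Theorem~\ref{thm}: Conclusion}\label{sec:end}

It remains to rewrite (\ref{main}). The constant trial function shows
that $E_0(N)\leq\frac N2\hv(0)$, so $1\leq\lambda_*\leq 1+2w$ by
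(\ref{KN}) and (\ref{coer}). Let $\tau_j$ be the $j$-th eigenvalue of
$T$ in the given sector of $\F$. Then $\omega_j\leq(1+w)\tau_j$ by
(\ref{ep}), and $1+\tau_j\leq\lambda_j$ by (\ref{coer}) and the
min-max principle. Consequently $\mu_j\leq(1+w)\lambda_j$, and both
$\lambda_j$ and $\mu_j$ are at most $2(1+w)^2(1+\xi_j)$. The mean
value theorem and Lemma~\ref{lem:main} now give
\begin{align}\nonumber
|\lambda_j-\mu_j|&\leq 2\max\{\lambda_j,\mu_j\}^{3/2}\,
\big|\lambda_j^{-1/2}-\mu_j^{-1/2}\big|\\
&\leq C(1+w)^5(1+\xi_j)^{3/2}N^{-1/2}\,.\label{lm}
\end{align}

On the whole space we have $\xi_1=\omega_1=0$, and (\ref{lm}) with
$j=1$ is a bound on
$$
\lambda_*-\mu_*=E_0(N)-\frac N2\hv(0)-E^{\rm Bog}+\frac w{N-1}\,.
$$
For $C_0$ large enough this proves (\ref{gse}). Combining the bound on
$\lambda_*-\mu_*$ with (\ref{lm}), we also get, in any sector,
\begin{equation}\label{almost}
|\xi_j-\omega_j|\leq\frac\gamma 3\,(1+\xi_j)^{3/2}N^{-1/2}\,.
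\end{equation}
This implies (\ref{exc}) if $\xi_j\geq 1$. If $\xi_j<1$, then
(\ref{almost}) and $N\geq\gamma^2$ give $\omega_j<2$, and so
$\omega_j=0$ because $e_p\geq 4\pi^2$. On the whole space only
$\omega_1$ vanishes, so $0$ is the only eigenvalue of $H_N-E_0(N)$
below $1$. Hence $\xi_j<1$ forces $\xi_j=\omega_j=0$ in every sector,
and (\ref{exc}) holds in this case too.

Finally, let $\omega_j\leq N/\gamma$. Then
$\mu_j\leq 1+w+N/\gamma\leq 2N/\gamma$. For $C_0$ large enough, the
right side of (\ref{main}) is therefore at most
$\frac 12\mu_j^{-1/2}$. It follows that
$\xi_j\leq\lambda_j\leq 4\mu_j\leq\gamma(1+\omega_j)$, and
Theorem~\ref{thm} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
In the sector of momentum $P$, the minimum in question is $\omega_1$,
and $E_P(N)-E_0(N)=\xi_1$. Writing $P$ as a sum of at most
$\sqrt d\,|P|/(2\pi)$ momenta of length $2\pi$, we see that
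$\omega_1\leq\sqrt{d(4\pi^2+2w)}\,|P|$. For small enough $c$, the last
assertion of Theorem~\ref{thm} thus gives $\xi_1=O(|P|)$, and the
formula follows from (\ref{exc}). The lower bound on the minimum is a
consequence of $\sum_p|p|\,n_p\geq|P|$.
\end{proof}

\end{document}
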